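\documentclass[letterpaper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\title{Maximum $H$-free subgraphs and log-convex Venn diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Let $f(m,H)$ be the largest $t$ such that every hypergraph with $m$ edges has an $H$-free subgraph with $t$ edges. Mubayi and Mukherjee asked for which sequences of $k$-edge hypergraphs $H_m$ the numbers $f(m,H_m)$ stay bounded. They reduced the question to symmetric Venn diagrams, with region sizes $b_1,\dots,b_k$, and answered it when $\binom{b_{k-1}+b_k}{b_k}$ is bounded. We prove that boundedness always requires
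\[
b_i=O\Big(\sqrt{b_{i-1}b_{i+1}}+(b_{i-1}+b_{i+1})/m\Big)\qquad(1<i<k),
\]
and that this condition, with a suitable constant, is sufficient once the $b_i$ are at least $m^k$. For $k=3$ and $b_1\ge b_2$ it is enough that $b_2,b_3\ge m^\eps$. We also extend the criterion of Mubayi and Mukherjee to $\binom{b_{k-1}+b_k}{b_k}=o(\sqrt m)$, which is best possible, and answer their question on bipartite graphs in the negative.
\end{abstract}

\section{Introduction}

A hypergraph is a finite family of finite sets, called edges. Write $\ex(F,H)$ for the largest number of edges in a subfamily of $F$ containing no copy of $H$, and let
\[
f(m,H):=\min_{|F|=m}\ex(F,H).
\]
Functions of this kind go back to the work of Erd\H{o}s and Koml\'os \cite{EK} on union-free subfamilies, a problem eventually solved by Fox, Lee and Sudakov \cite{FLS}; see also \cite{BFKKP}. Mubayi and Mukherjee \cite{MM} began a general study, and their main question is the following:
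\begin{equation}\label{eq:question}
\text{Which sequences $H_m$ of $k$-edge hypergraphs have $f(m,H_m)=O(1)$?}
\end{equation}

They showed that all but finitely many members of such a sequence have a symmetric Venn diagram. This means that there is a vector $\vec b=(b_1,\dots,b_k)$ such that, for any $j\ge1$ of the edges, exactly $b_j$ vertices lie in these edges and in no others. This hypergraph is denoted $H(\vec b)$. With
\[
\alpha(\vec b):=\min_{1\le i\le k-2}\frac{b_i}{mb_{i+1}},
\]
their main theorem \cite[Theorem 2.7]{MM} states that, for $m\ge6$ and $b_1,\dots,b_{k-2}>0$,
\begin{equation}\label{eq:MM}
\left(2\Big(\alpha(\vec b)+\frac1m\Big)\binom{b_{k-1}+b_k}{b_k}\right)^{-1/k}\le f(m,H(\vec b))\le\frac{k(k-1)}{\alpha(\vec b)}+k-1.
\end{equation}
This answers (\ref{eq:question}) when the binomial coefficient is bounded. The lower bound says nothing once that coefficient exceeds $m$, which is the typical situation when $b_{k-1}$ and $b_k$ both grow. Even for $k=3$ and $b_3=1$, two regions of parameters were left open in \cite{MM}. We know of no later progress on (\ref{eq:question}).

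We replace $\alpha$ by a parameter that measures the log-convexity of $\vec b$. It gives a lower bound for every $\vec b$, and it answers (\ref{eq:question}) up to a constant factor, for every $k$, when the regions are large. We do not obtain a complete characterization. Section~\ref{sec:problems} lists what remains.

\section{Our Results}

Throughout, $k\ge3$ is fixed and $\vec b$ may depend on $m$. Its entries are nonnegative integers and $b_1,\dots,b_{k-1}$ are not all zero, so that $H(\vec b)$ has $k$ distinct edges. A fraction with denominator zero is read as $\infty$.

\subsection{Any Number of Edges}

\begin{defn}[$\beta(\vec b)$]
Let $\beta(\vec b):=\min_{2\le i\le k-1}\beta_i$, where
\[
\beta_i:=\frac{\sqrt{b_{i-1}b_{i+1}}+(b_{i-1}+b_i+b_{i+1})/m}{b_i}.
\]
\end{defn}

\begin{thm}\label{thm:main}
There are constants $c,C>0$, depending only on $k$, such that the following hold.
\begin{enumerate}
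\item[(i)] For all $m$ and $\vec b$, we have $f(m,H(\vec b))\ge c\,\beta(\vec b)^{-1/(4k)}$.
\item[(ii)] If $\beta(\vec b)\ge4$ and each of $b_2,\dots,b_{k-1}$ is zero or at least $m^k$, then $f(m,H(\vec b))\le C$.
\end{enumerate}
\end{thm}

Part (ii) is a simplified form of the next theorem, which needs much less. Let $\kappa=1$ if $k=3$, and $\kappa=9$ if $k\ge4$.

\begin{thm}\label{thm:upper}
For every $\eps>0$ there is $C=C(k,\eps)$ such that $f(m,H(\vec b))\le C$ whenever each index $2\le i\le k-1$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\max\{b_{i-1},b_{i+1}\}\ge\eps mb_i$;
\item[(b)] $b_{i-1}b_{i+1}\ge(\kappa+\eps)b_i^2$ and $b_i\ge m^\eps\max\big\{1,\ (b_i/b_{i+1})^{k-i},\ (b_i/b_{i-1})^i\big\}$.
\end{enumerate}
\end{thm}

When the last two regions are small there is a second obstruction. The following bound removes the binomial coefficient from the term $\alpha(\vec b)$ in (\ref{eq:MM}), at the price of a smaller exponent.

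\begin{thm}\label{thm:binomial}
There is $c=c(k)>0$ such that, for all $m$ and $\vec b$,
\[
f(m,H(\vec b))\ge c\left(\alpha(\vec b)+\frac{b_{k-1}+1}{m}\binom{b_{k-1}+b_k}{b_k}\right)^{-1/(2k)}.
\]
\end{thm}

If $b_k\ge1$, then $b_{k-1}+1$ is at most the binomial coefficient. The case $b_k=0$ is covered by (\ref{eq:MM}). Hence, \emph{if $\binom{b_{k-1}+b_k}{b_k}=o(\sqrt m)$, then $f(m,H(\vec b))$ is bounded if and only if $\alpha(\vec b)=\Omega(1)$.} Here $o(\sqrt m)$ cannot be replaced by $O(\sqrt m)$, since $f(q^2+1,H(q^2-q-1,q,1))=2$ for odd prime powers $q$ \cite[Theorem 2.10]{MM}.

When all regions have the same order of magnitude, we find the exact boundary. Let $\mathcal M_k\subset\mathbb R^k$ be the closed convex cone generated by the vectors $(s^{k-1},\dots,s,1)$ with $s>0$.

\begin{thm}\label{thm:dense}
Fix $\vec c\in(0,\infty)^k$ and let $\vec b=(\vec c+o(1))n$, where $n=n(m)$. If $\vec c\notin\mathcal M_k$, then $f(m,H(\vec b))\to\infty$. If $\vec c$ lies in the interior of $\mathcal M_k$, then $f(m,H(\vec b))$ is bounded if and only if $n\ge m^{\Omega(1)}$.
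\end{thm}

The cone $\mathcal M_3$ consists of the nonnegative vectors with $c_1c_3\ge c_2^2$. So the value $\kappa=1$ in Theorem~\ref{thm:upper} is optimal, and the factor $m^\eps$ in (b) cannot be replaced by $m^{o(1)}$.

\subsection{Three Edges}

For $k=3$, Theorems \ref{thm:main} and \ref{thm:upper} read as follows.

\begin{cor}\label{cor:three}
If $b_1+b_3=\Omega(mb_2)$, then $f(m,H(b_1,b_2,b_3))$ is bounded. Suppose instead that $b_1+b_3=o(mb_2)$, and fix $\eps>0$.
\begin{enumerate}
\item[(i)] If $b_1b_3=o(b_2^2)$, then $f(m,H(b_1,b_2,b_3))\to\infty$.
\item[(ii)] If $b_1b_3\ge(1+\eps)b_2^2$ and $\min\{b_2,b_3,b_1^2/b_2\}\ge m^\eps$, then $f(m,H(b_1,b_2,b_3))$ is bounded.
\end{enumerate}
\end{cor}

An inequality of the shape in (i) was obtained in \cite[Theorem 7.2]{MM} under the stronger assumption $f=2$. For small $b_3$ we have a different construction. Unlike the one in \cite{MM}, it does not need $b_2$ to be a prime power.

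\begin{thm}\label{thm:small}
There is an absolute constant $K$ such that the following holds for every $\eps>0$. Let $b_3\ge1$, $b_2\ge\eps b_3\sqrt m$ and $b_1\ge Kb_2^2/b_3$. If $b_3\le5$, assume also that $b_1\ge Kb_2^{1.025}\sqrt m$. Then $f(m,H(b_1,b_2,b_3))\le C(\eps)$.
\end{thm}

Combining this with Theorems \ref{thm:main} and \ref{thm:binomial} gives the picture for $b_3=1$.

\begin{cor}\label{cor:one}
Let $b_1=o(mb_2)$. Then $f(m,H(b_1,b_2,1))\to\infty$ if $b_2=o(\sqrt m)$ or $b_1=o(b_2^2)$. It is bounded if $b_2=\Omega(\sqrt m)$ and $b_1\ge K(b_2^2+b_2^{1.025}\sqrt m)$.
\end{cor}

Thus $f$ is unbounded in both regions left open in \cite[Figure 3]{MM}. The term $b_2^{1.025}\sqrt m$ comes from gaps between primes, and it matters only when $b_2<m^{20/39}$.

Problem 7.3 of \cite{MM} asks whether, for $1\ll b_2\ll\sqrt m$, there are $m$ sets of size $(1+o(1))m$ with pairwise intersections of size $(1+o(1))b_2$ and triple intersections of size one. It is stated there in terms of bipartite graphs. The answer is no, by the following theorem of Deza \cite{Deza}.

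\begin{thm}[Deza]\label{thm:deza}
A family of more than $a^2-a+1$ sets of size $a$, in which all pairwise intersections have the same size, is a sunflower: all pairwise intersections are the same set.
\end{thm}

Indeed, intersect one of the $m$ sets with all the others, and pad these traces with new vertices to a common size. They form a sunflower, so the first set has at least $(1-o(1))mb_2$ elements. Theorem~\ref{thm:binomial} is a version of this obstruction in which only some of the $k$-tuples need to be copies of $H$. A related Ramsey problem, for pairs of sets of fixed size, was studied by Janzer, Jin, Sudakov and Wu \cite{JJSW}.

Deza's theorem also shows that Theorem~\ref{thm:upper} cannot be proved with classical designs. For example, $f(m,H(2n,n,n))$ is bounded for $n=\lceil m^{0.01}\rceil$, although at most $O(n^2)$ sets can have all their triples of this shape. We build instead on the nearly orthogonal vectors of Alon and Szegedy \cite{AS}.

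\section{Proofs of Theorems \ref{thm:main}(i) and \ref{thm:binomial}}

In this section, $H=H(\vec b)$, $F$ has $m$ edges, and $t=\ex(F,H)$. Implied constants depend only on $k$. Any $t+1$ edges of $F$ contain a copy of $H$. We may assume $m\ge4t^k$, since otherwise both bounds hold. In particular $t\ge k-1$. The first lemma is the starting point of the lower bound in (\ref{eq:MM}).

\begin{lemma}[\cite{MM}]\label{lem:link}
If $G\subseteq F$ and $|G|>t$, then there are $A_1,\dots,A_{k-1}\in G$ and $Y\subseteq G$ such that $|G|\le t+t^{k-1}|Y|$ and $\{A_1,\dots,A_{k-1},B\}$ is a copy of $H$ for all $B\in Y$.
\end{lemma}
\begin{proof}
A maximal $H$-free subfamily of $G$ has at most $t$ edges, and every other edge of $G$ forms a copy of $H$ with $k-1$ of them. Take the most popular $(k-1)$-tuple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $V$ be the vertex set of $F$ and put $b_0=|V|-|V(H)|$. This also defines $\beta_1$. We show that $\beta_i=\Omega(t^{-4k})$ for every $1\le i\le k-1$ with $b_i>0$. Complementing all edges in $V$ reverses $(b_0,\dots,b_k)$ and preserves $t$, so we may assume $b_{i+1}\le b_{i-1}$. Then $b_{i+1}\le\beta_ib_i$. We may also assume that $\beta_i$ is smaller than a suitable constant.

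Apply Lemma~\ref{lem:link} to $F$. Then $n:=|Y|\ge m/(2t^{k-1})>t$. Put $w=i+1$, and let $M$ be the set of vertices lying in at least $w$ of $A_1,\dots,A_{k-1}$. Given a copy $T\subseteq Y$ of $H$, write $d_T(v)$ for the degree of $v$ in $T$. Call $v$ \emph{misplaced} if $v\notin M$ and $d_T(v)>w$, or if $v\in M$ and $d_T(v)<w$.

\begin{claim}\label{clm:center}
Every copy $T\subseteq Y$ has $O(b_w)$ misplaced vertices.
\end{claim}

Each $B\in Y$ has $|B\setminus M|=\sum_{j=1}^w\binom{k-1}{j-1}b_j$ and $|M\setminus B|=\sum_{j=w}^{k-1}\binom{k-1}jb_j$. Therefore
\begin{equation}\label{eq:center}
\sum_{B\in T}\Big((k-w)|B\setminus M|+w|M\setminus B|\Big)=\sum_{j\le w}(k-w)j\binom kjb_j+\sum_{j\ge w}w(k-j)\binom kjb_j.
\end{equation}
A vertex of degree $d$ in $T$ contributes $(k-w)d$ to the left side if it is outside $M$, and $w(k-d)$ if it is in $M$. These two numbers differ by $k(d-w)$. If no vertex were misplaced, the total would be the right side of (\ref{eq:center}) with the term $j=w$ counted only once. Each misplaced vertex adds at least $k$. So there are at most $w(k-w)\binom kwb_w/k$ of them, which proves the claim.

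\medskip
Call $J\subseteq Y$ \emph{regular} if it is contained in a copy of $H$ inside $Y$. If $S\subseteq Y$, $|S|>t$ and $j\le k$, then every $t+1$ members of $S$ contain a regular $j$-set. So the number of regular $j$-subsets of $S$ is at least
\begin{equation}\label{eq:supersat}
\binom{|S|}{j}\Big/\binom{t+1}{j}\ge\left(\frac{|S|}{t+1}\right)^j.
\end{equation}
Let $L(J)$ be the set of vertices of $V\setminus M$ lying in all members of $J$. Let $N_j$ be the sum of $|L(J)|$ over the regular $j$-sets, and put $b=b_{i-1}+b_i+b_{i+1}$. By Claim~\ref{clm:center}, a regular $j$-set with $j\le w$ has $|L(J)|=O(b_j+\dots+b_w)$, and a regular $i$-set has $|L(J)|\ge b_i-O(b_{i+1})\ge b_i/2$. Thus
\begin{equation}\label{eq:N}
N_{i-1}=O(bn^{i-1}),\qquad N_i\ge\frac{b_i}2\Big(\frac n{t+1}\Big)^i,\qquad N_{i+1}=O(b_{i+1}n^{i+1}).
\end{equation}

Now count $N_i$ by vertices. For $v\in V\setminus M$, let $d_v$ be its degree in $Y$. Subsets of regular sets are regular, so the vertices with $d_v\le t$ contribute at most $tN_{i-1}$. For the other vertices, (\ref{eq:supersat}) gives $\sum_{d_v>t}d_v^{\,j}\le(t+1)^jN_j$. By Cauchy--Schwarz,
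\[
N_i\le tN_{i-1}+\sum_{d_v>t}d_v^{\,i}\le tN_{i-1}+(t+1)^i\sqrt{N_{i-1}N_{i+1}}.
\]
Together with (\ref{eq:N}), this yields $b_i=O\big(t^{2k}(b/m+\sqrt{bb_{i+1}})\big)$. Finally, $b/m\le\beta_ib_i$ and $bb_{i+1}\le3\beta_ib_i^2$. Hence $1=O(t^{2k}\sqrt{\beta_i})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binomial}]
Any $b_k+1$ vertices lie in at most $t$ edges, because the edges containing them form an $H$-free family. Put $q=b_{k-1}+1$ and $\tau=2q(t+1)^{k+1}$. For a set $K$ of $b_k$ vertices, let $F_K$ be the family of edges containing $K$. Call $K$ \emph{heavy} if $|F_K|>\tau$.

We first show that there are at most $t$ heavy sets. Suppose that $K_0,\dots,K_t$ are heavy, and choose $B_j\in F_{K_j}$ uniformly and independently. For $j'\ne j$, we have $K_j\subseteq B_{j'}$ with probability at most $t/\tau$.

Next, fix $k$ indices including $j$, and condition on the other $k-1$ edges. Suppose that their intersection $I$ has size $b_{k-1}+b_k$ and does not contain $K_j$. Then we can fix $q$ vertices in $I\setminus K_j$. If $B_j$ completes a copy of $H$, it misses only $q-1$ vertices of $I$, so it contains one of the fixed vertices. This has probability at most $qt/\tau$.

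The probabilities of all these events add up to at most $((t+1)^2+q(t+1)^k)t/\tau<1$. If none occurs, then $B_0,\dots,B_t$ are distinct and form an $H$-free family, a contradiction.

Suppose that at least $m/2$ edges contain a heavy set. Then $|F_K|\ge m/(2t)$ for some heavy $K$. Apply Lemma~\ref{lem:link} to $F_K$, and let $1\le i\le k-2$. There are $b_i+b_{i+1}$ vertices that lie in $A_1,\dots,A_i$ and in none of $A_{i+1},\dots,A_{k-1}$. They are outside $K$, so each lies in at most $t$ members of $Y$. Each member of $Y$ contains $b_{i+1}$ of them. Choosing the best $i$ gives $|Y|\le t(\alpha(\vec b)m+1)$. Hence $m=O\big(t^{k+1}(\alpha(\vec b)m+1)\big)$.

Otherwise, apply Lemma~\ref{lem:link} to the edges containing no heavy set. Each member of $Y$ contains a $b_k$-subset of $A_1\cap\dots\cap A_{k-1}$, so $|Y|\le\binom{b_{k-1}+b_k}{b_k}\tau$. Hence $m=O\big(t^{2k}q\binom{b_{k-1}+b_k}{b_k}\big)$. In both cases the theorem follows.
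\end{proof}

\section{Proofs of Theorems \ref{thm:upper} and \ref{thm:main}(ii)}

We first construct families whose region sizes form a geometric progression. A combination of these approximates $\vec b$, and we then correct the error exactly. In this section $0<\eps<1$, constants depend only on $k$ and $\eps$, and $m$ is sufficiently large. The last assumption is harmless because $f(m,H)\le m$.

It is convenient to exchange the roles of vertices and edges. A \emph{design} on $X=[m]$ is a formal sum $D=\sum_{B\subseteq X}D(B)[B]$ with integer coefficients. It is \emph{positive} if no coefficient is negative. Designs form a commutative ring with $[B][B']=[B\cap B']$ and identity $[X]$. Put
\[
\|D\|=\sum_B|D(B)|,\qquad\deg_D(S)=\sum_{B\supseteq S}D(B),\qquad D|_T=\sum_BD(B)[B\cap T].
\]
Then $\|DD'\|\le\|D\|\|D'\|$, and both $\deg_D(S)$ and $D|_T$ are multiplicative in $D$.

Vectors now have an extra coordinate $b_0$, which is ignored in $H(\vec b)$. A $k$-set $T$ has \emph{type} $\vec b$ in $D$ if $D|_T=\sum_{J\subseteq T}b_{|J|}[J]$. Equivalently, $\deg_D(J)=\hat b_{|J|}$ for all $J\subseteq T$, where
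\begin{equation}\label{eq:hat}
\hat b_j=\sum_{i\ge j}\binom{k-j}{i-j}b_i,\qquad b_j=\sum_{i\ge j}(-1)^{i-j}\binom{k-j}{i-j}\hat b_i.
\end{equation}

A property of $k$-sets is \emph{unavoidable} if every $C$ points of $X$ include a $k$-set with this property, for some constant $C$. By Ramsey's theorem, the conjunction of boundedly many unavoidable properties is unavoidable. A vector is \emph{realizable} if having this type is unavoidable in some positive design. Realizability survives a bounded number of the following operations:
\begin{itemize}
\item adding two vectors, or multiplying a vector by any nonnegative integer;
\item multiplying two vectors coordinatewise in the coordinates $\hat b_j$ (multiply the designs);
\item reversing a vector (replace each $[B]$ by $[X\setminus B]$).
\end{itemize}

\begin{lemma}\label{lem:dual}
Suppose that a positive design has at least $\gamma m$ points, and any $C$ of them include a $k$-set of type $\vec b$. Then $f(m,H(\vec b))=O(C^2/\gamma)$.
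\end{lemma}
\begin{proof}
Create $D(B)$ vertices for each $B$, and let $A_x$ consist of the vertices created for sets $B\ni x$. Any $C$ of the $A_x$ contain a copy of $H(\vec b)$, so no set occurs $C$ times among them. Keep the distinct nonempty ones, take $O(C/\gamma)$ vertex-disjoint copies of this family, and discard surplus edges.
\end{proof}

\subsection{Geometric Progressions}

We use the following theorem of Frankl and R\"odl \cite[Theorem 1.4]{FR}.

\begin{thm}[Frankl--R\"odl]\label{thm:FR}
There is $\delta>0$ such that if $n/10\le\ell\le2n/5$ is an integer and $\mathcal A,\mathcal B\subseteq2^{[n]}$ satisfy $|\mathcal A||\mathcal B|>(4-\delta)^n$, then $|A\cap B|=\ell$ for some $A\in\mathcal A$ and $B\in\mathcal B$.
\end{thm}

Identify subsets of $[n]$ with vectors in $\F_2^n$. Fix a sufficiently small absolute constant $c>0$, and call a subset of $\F_2^n$ \emph{large} if it has more than $2^{(1-c)n}$ elements. For sufficiently large $n$ divisible by $4$, we have two consequences.
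\begin{enumerate}
\item[(F1)] If $\ell\in\{n/4,n/4+1\}$, then every large family has two members meeting in exactly $\ell$ elements.
\item[(F2)] If $\mathcal A$ and $\mathcal B$ are large sets of even-weight vectors, then some $u+v$ with $u\in\mathcal A$ and $v\in\mathcal B$ has weight $n/2$.
\end{enumerate}
For (F2), the Chernoff bound gives subsets of $\mathcal A$ and $\mathcal B$ of size at least $2^{(1-c)n}/(2n)$ with constant weights $w,w'\in[0.4n,0.6n]$. Apply Theorem~\ref{thm:FR} to them with $\ell=(w+w'-n/2)/2$.

The next lemma is the random product argument of Alon and Szegedy \cite{AS}, in the form we need. Bipartite and finite field versions of their construction appear in \cite{Balla,HMMW}. Given $L$ strings in $(\F_2^n)^r$, call a coordinate $i\in[r]$ \emph{spread} if every set containing at least half of their $L$ entries in that coordinate is large.

\begin{lemma}\label{lem:spread}
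Let $n$ be a sufficiently large constant divisible by $4$, let $L=2k2^n$, and let $r=\lfloor\eps\log m/\log(2n)\rfloor$. Suppose that $V\subseteq\F_2^n$ and $|V|\ge2^n/(n+1)$. For $L$ independent uniform strings in $V^r$, more than $r/2$ coordinates are spread with probability at least $1-m^{-4L}$.
\end{lemma}
\begin{proof}
A coordinate fails to be spread with probability at most $2^{2^n}2^L((n+1)2^{-cn})^{L/2}\le2^{-cnL/4}$. So at least $r/2$ coordinates fail with probability at most $2^r2^{-cnLr/8}$. This is at most $m^{-4L}$ when $n/\log n$ is large in terms of $\eps$.
\end{proof}

The following lemma is the heart of the construction. For $k$ independent functions we need $|\Omega|\ge2^{ka}$, and we lose only a factor $m^\eps$ against this.

\begin{lemma}\label{lem:key}
Let $2\le2^a\le m^2$. There are an integer $1\le\lambda\le m^\eps$, a set $\Omega$ of size $\lambda2^{ka}$, and functions $\phi_x:\Omega\to\F_2^a$ for $x\in X$, such that the following property of a $k$-set $T$ is unavoidable: the map $(\phi_x)_{x\in T}$ takes every value in $(\F_2^a)^k$ exactly $\lambda$ times.
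\end{lemma}
\begin{proof}
Take $n,L,r$ from Lemma~\ref{lem:spread} with $\eps/2$ in place of $\eps$. Let $h=\lfloor(\eps/2)\log_2m\rfloor$, and let $E\subset\F_2^n$ be the space of even-weight vectors. For all $x\in X$, choose independently a uniform injective linear map $M_x:\F_2^a\to\F_2^{ka+h}$ and a uniform linear map $\Theta_x:\F_2^a\to E^r$. Put $\Omega=\F_2^{ka+h}\times[n]^r$, so that $\lambda=2^hn^r\le m^\eps$. Define $\phi_x$ by
\[
\big\langle\chi,\phi_x(\omega,j_1,\dots,j_r)\big\rangle=\langle M_x\chi,\omega\rangle+\sum_{i=1}^r(\Theta_x\chi)_i(j_i)\qquad\text{for all }\chi\in\F_2^a.
\]
If $T$ fails the property, then some nontrivial character of $(\F_2^a)^k$ has nonzero mean under $(\phi_x)_{x\in T}$. This mean factors over the $r+1$ factors of $\Omega$. So $T$ has a \emph{witness}: a nonzero tuple $(\chi_x)_{x\in T}$ such that
\begin{equation}\label{eq:witness}
\sum_{x\in T}M_x\chi_x=0,\qquad\text{and}\qquad\sum_{x\in T}(\Theta_x\chi_x)_i\ \text{ has weight $n/2$ for no $i\in[r]$.}
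\end{equation}

Let $\Delta=\lceil6k/\eps\rceil$. By the partite Ramsey theorem \cite{Erdos}, there is a constant $N$ such that every coloring of $[N]^k$ with $2^{\Delta k}$ colors has a monochromatic box with all sides of size $L$. For $Z'\subset X$, let $\Sigma(Z')$ be the set of all sums $\sum_{y\in J}M_y\chi_y$, where $J$ is a $(k-1)$-subset of $Z'$ and the $\chi_y$ are arbitrary. For $x\notin Z'$, let $W_x(Z')$ be the span of $\{\chi:M_x\chi\in\Sigma(Z')\}$. We claim that with probability $1-o(1)$ both of the following hold.
\begin{enumerate}
\item[(P1)] For any $L$ distinct points $x$ and any nonzero vectors $\chi_x$, the strings $\Theta_x\chi_x$ have more than $r/2$ spread coordinates.
\item[(P2)] For any disjoint $Z,Z'\subset X$ with $|Z|=2N$ and $|Z'|=2(k-1)N$, at least $N$ points $x\in Z$ have $\dim W_x(Z')<\Delta$.
\end{enumerate}
In (P1) there are at most $m^{3L}$ choices, and for each of them the strings are independent and uniform. So Lemma~\ref{lem:spread} applies.

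For (P2), condition on the maps $M_y$ with $y\in Z'$, and note that $|\Sigma(Z')|=O(2^{(k-1)a})$. If $\dim W_x(Z')\ge\Delta$, then $M_x$ sends $\Delta$ linearly independent vectors into $\Sigma(Z')$. A uniform linear map is injective with probability at least $1/2$, so this event has probability at most
\[
2\big(2^a|\Sigma(Z')|2^{-ka-h}\big)^\Delta=O(m^{-3k}).
\]
These events are independent for different $x\in Z$. Thus a given pair $Z,Z'$ fails with probability $O(m^{-3kN})$, and there are at most $m^{2kN}$ pairs. Fix maps satisfying (P1) and (P2).

Suppose that there are $2kN$ points all of whose $k$-subsets have witnesses. Split them into $k$ groups of size $2N$. For a point $x$, write $W_x=W_x(Z')$, where $Z'$ is the union of the other groups. Using (P2), keep $N$ points with $\dim W_x<\Delta$ in each group. By (\ref{eq:witness}), a witness for a transversal $T$ of the groups satisfies $\chi_x\in W_x$ for all $x\in T$.

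Number the elements of each $W_x$ consecutively, starting with the zero vector. Color each transversal of the kept points by the numbers of the entries of one of its witnesses. A monochromatic box gives sets $Y_1,\dots,Y_k$ of size $L$, and a single vector $\chi_x$ for each of their points, such that these vectors form a witness for every transversal. On each $Y_g$, either all or none of the $\chi_x$ are zero. Since the $M_x$ are injective, they are nonzero on at least two of the sets, say $Y_1$ and $Y_2$.

By (P1), some coordinate $i$ is spread for both $Y_1$ and $Y_2$. Fix one point in each of $Y_3,\dots,Y_k$, and let $u\in E$ be the sum of $(\Theta_x\chi_x)_i$ over these points. The sets $\{(\Theta_x\chi_x)_i:x\in Y_1\}$ and $\{u+(\Theta_x\chi_x)_i:x\in Y_2\}$ are large. Now (F2) contradicts (\ref{eq:witness}).
\end{proof}

\begin{cor}\label{cor:geometric}
If $u,v$ are positive integers with $u+v=2^a\le m^2$, then $\lambda\,(u^jv^{k-j})_{j=0}^k$ is realizable for some integer $1\le\lambda\le m^\eps$.
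\end{cor}
\begin{proof}
Fix $U\subset\F_2^a$ of size $u$, and take the design $\sum_{\omega\in\Omega}[\{x:\phi_x(\omega)\in U\}]$.
\end{proof}

\subsection{Correcting the Error}

As in the classical work of Graver and Jurkat \cite{GJ} and Wilson \cite{Wilson}, we first allow negative coefficients, and then remove them by adding a positive design. The point here is that $\|D\|$ must stay far below $m$.

\begin{lemma}\label{lem:signed}
For each $0\le j\le k$ there is a design $P_j$ with $\|P_j\|\le m^\eps$ in which it is unavoidable to have type equal to the $j$th unit vector.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:spread} with $\eps'=\eps/(3k)$ and with $V$ the family of $n/2$-subsets of $[n]$. By a union bound, there are strings $(F_{x,1},\dots,F_{x,r})\in V^r$, for $x\in X$, any $L$ of which have a spread coordinate. For $\ell\in\{n/4,n/4+1\}$, let
\[
G_\ell=\prod_{i=1}^r\Big(\sum_{u\in[n]}[\{x:u\in F_{x,i}\}]-\ell[X]\Big).
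\]
Then $\|G_\ell\|\le(2n)^r\le m^{\eps'}$. For $S\ne\emptyset$ we have $\deg_{G_\ell}(S)=\prod_i\big(|\bigcap_{x\in S}F_{x,i}|-\ell\big)$.

Take any $L$ points and a spread coordinate for them. The values occurring at least $k$ times in this coordinate account for at least $L-k2^n=L/2$ entries, so they form a large family. By (F1), two of them meet in exactly $\ell$ elements. For $2\le j\le k$, one point with the first value and $j-1$ points with the second form a $j$-set of degree zero in $G_\ell$. By Ramsey's theorem, it is therefore unavoidable that all subsets of $T$ of size at least two have degree zero in both designs.

Single points have degrees $(n/4)^r$ and $(n/4-1)^r$ in the two designs, and these numbers are coprime. Take an integer combination, with coefficients of absolute value at most $n^r$, in which single points have degree one. Add a multiple of $[\emptyset]$ so that $\emptyset$ has degree $k$. The result is a design $G$ with $\|G\|=O(m^{2\eps'})$ for which it is unavoidable that $G|_T=\sum_{x\in T}[\{x\}]$.

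For $0\le j\le k$, let $P_{k-j}$ be the coefficient of $z^j$ in the formal power series
\[
\prod_{B\subseteq X}\big([X]+z[X\setminus B]\big)^{G(B)}.
\]
Comparing with $(1-z)^{-\|G\|}$ gives $\|P_{k-j}\|\le\|G\|^j\le m^\eps$. Restrict the series to a set $T$ as above, and group the factors according to $B\cap T$. It becomes $\prod_{x\in T}([T]+z[T\setminus\{x\}])$. So $P_{k-j}|_T$ is the sum of $[J]$ over all $(k-j)$-subsets $J$ of $T$.
\end{proof}

\begin{lemma}\label{lem:flat}
There is a positive integer $\Lambda\le m^\eps$ such that $R\Lambda\vec1+\vec d$ is realizable for every positive integer $R$ and every $\vec d\in\Z^{k+1}$ with $\max_j|d_j|\le R$. Here $\vec 1$ is the all-one vector.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:signed}, and Lemma~\ref{lem:key} with $a=1$, both with $\eps/3$. Put $B_\omega=\{x:\phi_x(\omega)=0\}$ and fix $\omega_0\in\Omega$. For $B\subseteq X$, let
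\[
U_B=\sum_{\omega\in\Omega}[B_\omega\triangle B_{\omega_0}\triangle B].
\]
This positive design contains $[B]$. Every $k$-set with the property in Lemma~\ref{lem:key} has type $\lambda\vec1$ in $U_B$, whatever $B$ is.

Let $N=\sum_j\|P_j\|$ and $P=\sum_jd_jP_j$. Since $\|P\|\le RN$, we can make $P$ positive by adding exactly $RN$ designs of the form $U_B$. The result realizes $RN\lambda\vec1+\vec d$, and we take $\Lambda=N\lambda$.
\end{proof}

We also need to correct errors whose coordinates have very different sizes. For $s>0$, let $w_j(s)=\max\{s^{k-j},s^{-j}\}$. Note that $w_j(s)=s^{i-j}w_i(s)$.

\begin{lemma}\label{lem:absorb}
Let $\eta=\eps/(2k+6)$ and $1/m\le s\le m$. There is $\vec y\in\Z^{k+1}$ with $|y_j|\le m^\eps w_j(s)$ for all $j$, such that $\vec y+\vec d$ is realizable for every $\vec d\in\Z^{k+1}$ with $|d_j|\le m^\eta w_j(s)$ for all $j$.
\end{lemma}
\begin{proof}
By reversal we may assume $s\ge1$, so that $w_j(s)=s^{k-j}$. Let $\sigma$ be the power of two in $[m^\eta,2m^\eta)$. Corollary~\ref{cor:geometric}, with $u=1$ and exponent $\eta^2$, gives a realizable vector $\vec g$ with $\hat g_j=\lambda\sigma^{k-j}$ and $\lambda\le m^{\eta^2}$.

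Let $\nu=\lceil\log s/\log\sigma\rceil\le1/\eta+1$. Then $|\hat d_j|\le2^km^\eta s^{k-j}\le2^km^\eta\hat g_j^{\,\nu}$. Repeated division by $\hat g_j$ gives
\[
\hat d_j=\sum_{l=0}^\nu\hat c_{l,j}\,\hat g_j^{\,l}\qquad\text{with integers}\quad\hat c_{l,j}=O(m^{(k+1)\eta}).
\]
Let $\vec c_l$ be the vector corresponding to $(\hat c_{l,j})_j$ under (\ref{eq:hat}). Its entries have absolute value at most $R:=\lceil m^{(k+2)\eta}\rceil$. By Lemma~\ref{lem:flat}, the vectors $R\Lambda\vec1+\vec c_l$ are realizable, with $\Lambda\le m^\eta$.

Multiply the $l$th of these by $\vec g$ a total of $l$ times, in the coordinates $\hat b_j$, and sum over $l$. This realizes $\vec y+\vec d$, where
\[
\hat y_j=2^{k-j}R\Lambda\sum_{l=0}^\nu\hat g_j^{\,l}=O\big(m^{(2k+5)\eta}s^{k-j}\big).
\]
Here we used $\lambda^\nu\le m^{2\eta}$ and $\sigma^\nu\le s\sigma$. The vector $\vec y$ does not depend on $\vec d$, and (\ref{eq:hat}) gives the required bound on $y_j$.
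\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Call an index $2\le i\le k-1$ \emph{left} if $b_{i-1}\ge\eps mb_i$, and \emph{right} if $b_{i+1}\ge\eps mb_i$. If $i\ge3$ is left, then so is $i-1$. This is clear if $b_{i-1}=0$. Otherwise $i-1$ is not right, and if it satisfies (b) then $b_{i-2}\ge b_{i-1}^2/b_i\ge\eps mb_{i-1}$. The symmetric statement holds for right indices.

So there are $1\le\ell<\ell'\le k$ such that $2,\dots,\ell$ are left, $\ell',\dots,k-1$ are right, and the indices in $I=\{\ell+1,\dots,\ell'-1\}$ are neither. In particular, every $i\in I$ satisfies (b).

\begin{claim}\label{clm:middle}
There are a constant $\gamma>0$ and a realizable vector $\vec b'$ such that $b_j'=b_j$ for $j\in I$, and $0\le b_j'\le(1-\gamma)b_j$ for $j\in[k]\setminus I$.
\end{claim}

If $I$ is empty, take $\vec b'=\vec 0$. Otherwise $b_1,\dots,b_k$ are all positive. Put $\rho_h=b_h/b_{h+1}$. For $i\in I$ we have $1/(\eps m)<\rho_i<\rho_{i-1}<\eps m$. It follows that $\rho_h\ge\rho_{i-1}$ for all $h<i$, and $\rho_h\le\rho_i$ for all $h\ge i$.

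Choose $0<\delta<1$ so that $\tau=\sqrt\kappa+\delta$ satisfies $(1+\delta)\tau^2\le\kappa+\eps$. For $i\in I$, the interval $[\tau\rho_i,\rho_{i-1}/\tau]$ contains intervals of the form $[\xi,(1+\delta)\xi]$. Take the one with $\xi$ closest to $1$.

This interval contains a number $s_i=v/u$, where $u+v$ is a power of two and $\min\{u,v\}=O(1)$. Indeed, if $\xi\ge1/2$, the allowed values of $u/(u+v)$ form an interval of length $\Omega(1/\xi)$ below $1/\xi$, so we can take $u+v=O(\xi)$ and $u=O(1)$. The case $\xi<1/2$ is symmetric. We have $1/m\le s_i\le m$ and
\begin{equation}\label{eq:dominant}
b_is_i^{\,i-j}\le\tau^{-|i-j|}b_j\qquad(1\le j\le k).
\end{equation}
Moreover, $s_i=O(\max\{1,\rho_i\})$ and $1/s_i=O(\max\{1,1/\rho_{i-1}\})$. So (b) gives $w_i(s_i)=O(m^{-\eps}b_i)$, and then (\ref{eq:dominant}) gives $w_j(s_i)=O(m^{-\eps}b_j)$ for all $j\in[k]$.

Apply Lemma~\ref{lem:absorb} to each $s_i$, with $\eps/2$ in place of $\eps$. We obtain $\eta>0$ and vectors $\vec y_i$ with $y_{i,j}=o(b_j)$ for $j\in[k]$. Corollary~\ref{cor:geometric}, with exponent $\eta/2$, gives realizable vectors $\vec g_i$ with
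\[
0<g_{i,j}=g_{i,i}s_i^{\,i-j}\le m^\eta w_j(s_i).
\]

Put $N_{ji}=b_is_i^{\,i-j}/b_j$. By (\ref{eq:dominant}), we have $\sum_{i\in I\setminus\{j\}}N_{ji}\le\theta<1$ for every $j\in[k]$. Here $\theta=1/\tau$ if $k=3$, and $\theta=2/(\tau-1)$ otherwise. Let $t_j=1-\sum_{i\in I}y_{i,j}/b_j=1+o(1)$. The map
\[
(x_j)_{j\in I}\longmapsto\Big(t_j-\sum_{i\in I\setminus\{j\}}N_{ji}x_i\Big)_{j\in I}
\]
is a contraction of the cube $[0,\max_jt_j]^I$ into itself. Take its fixed point and put $\mu_i=x_ib_i/g_{i,i}\ge0$. Then $\sum_{i\in I}(\mu_ig_{i,j}+y_{i,j})$ equals $b_j$ for $j\in I$, and is at most $(\theta+o(1))b_j$ for $j\in[k]\setminus I$.

Round each $\mu_i$ down. The shortfall in a coordinate $j\in I$ is an integer between $0$ and $\sum_ig_{i,j}$. Write it as $\sum_id_{i,j}$ with integers $0\le d_{i,j}\le g_{i,j}$, and put $d_{i,j}=0$ for $j\notin I$. By Lemma~\ref{lem:absorb}, the vector
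\[
\vec b'=\sum_{i\in I}\Big(\lfloor\mu_i\rfloor\vec g_i+(\vec y_i+\vec d_i)\Big)
\]
is realizable, and in particular nonnegative. This proves the claim with $\gamma=(1-\theta)/2$.

\medskip
It remains to supply $b_j''=b_j-b_j'$ for $j\in[k]\setminus I$. For this we use complete uniform families, as in \cite{MM}. Restrict everything to $m'=\lfloor\gamma\eps m/2\rfloor$ points. In the design $\sum_{|B|=i}[B]$, every $k$-set has type $\big(\binom{m'-k}{i-j}\big)_j$. For $i=\ell,\ell-1,\dots,1$ in turn, take this design with multiplicity
\[
n_i=b_i''-\sum_{i<h\le\ell}\binom{m'-k}{h-i}n_h.
\]
We have $b''_j\ge2m'b''_{j+1}$ for $1\le j<\ell$. By induction, the subtracted sum lies between $0$ and $b_i''\sum_{h>i}2^{i-h}\le b_i''$, so $0\le n_i\le b_i''$. These designs supply $b_1'',\dots,b''_\ell$ and do not affect later coordinates. In the same way, complements of such designs supply $b''_{\ell'},\dots,b''_k$ without affecting earlier coordinates. Lemma~\ref{lem:dual} completes the proof.
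\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We may assume $m\ge6$. Apply Theorem~\ref{thm:upper} with $\eps=1/6$. Suppose that $i$ fails (a). Then $b_i\ge m^k$ and $b_{i-1}+b_i+b_{i+1}\le mb_i/2$. As $\beta_i\ge4$, we get $b_{i-1}b_{i+1}\ge12b_i^2$. Also $b_i/b_{i\pm1}\le b_{i\mp1}/b_i<m$, so the maximum in (b) is at most $m^{k-1}$. Hence (b) holds.
\end{proof}

\section{Proof of Theorem \ref{thm:dense}}

Let $a=O(n)$ be the size of the edges of $H=H(\vec b)$. Suppose first that, for infinitely many $m$, there is a hypergraph $F$ with $m$ edges and $\ex(F,H)\le t$, where $t$ is a constant. Fix $N$. For large $m$, Ramsey's theorem gives $N$ edges of $F$ any $k$ of which form a copy of $H$. Let $p_v$ be the proportion of them containing the vertex $v$.

Sample $k$ of these edges independently. For $1\le j\le k$, the expected number of vertices lying in the first $j$ and in none of the others is $\sum_vp_v^{\,j}(1-p_v)^{k-j}$. These $k$ numbers form a vector in $\mathcal M_k$. The samples are distinct with probability $1-O(1/N)$, so this vector is within $O(n/N)$ of $\vec b$. Letting $m\to\infty$ and then $N\to\infty$ shows that $\vec c\in\mathcal M_k$.

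Next, join two edges of $F$ if they lie in a common copy of $H$. This graph has no independent set of size $t+1$. A clique of size $a^2+t+1$ would contain a copy of $H$, and would be a sunflower by Theorem~\ref{thm:deza}. But $H$ is not a sunflower, since $b_2>0$. The Erd\H{o}s--Szekeres bound on Ramsey numbers gives $m\le(a^2+2t)^t$. So boundedness forces $n\ge m^{\Omega(1)}$.

Conversely, let $n\ge m^\eps$ and let $\vec c$ be an interior point of $\mathcal M_k$. The ratios $v/u$ with $u+v$ a power of two are dense in $(0,\infty)$. So $\vec c$ is an interior point of the cone generated by finitely many of the vectors $(u^jv^{k-j})_{j=1}^k$. Take $\eta$ and $\vec y$ from Lemma~\ref{lem:absorb}, with $s=1$ and with $\eps/2$ in place of $\eps$.

For large $m$, the vector $\vec b-\vec y$, without its zeroth coordinate, lies in the same cone. It is therefore a nonnegative real combination of boundedly many vectors from Corollary~\ref{cor:geometric}, each with $\lambda\le m^{\eta/2}$. Rounding the coefficients down leaves an integer error of size $O(m^{\eta/2})$, which Lemma~\ref{lem:absorb} corrects. Now apply Lemma~\ref{lem:dual}.\qed

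\section{Proof of Theorem \ref{thm:small}}

We may assume that $m$ is large in terms of $\eps$. We use three known facts.
\begin{itemize}
\item For every prime $p$ there is an inversive plane of order $p$ \cite{Dembowski}. This is a positive design on $p^2+1$ points in which points, pairs and triples have degrees $p^2+p$, $p+1$ and $1$. Inversive planes were first applied to this problem in \cite{MM}.
\item Every large odd integer $n$ is a sum of three primes of size $(1+o(1))n/3$; see \cite{MMS}. Hence there is $n_0$ such that every integer $n\ge n_0$ is a sum of at most six primes, each at least $n/10$.
\item For large $x$, the interval $[x-x^{0.525},x]$ contains a prime \cite{BHP}.
\end{itemize}
Adding $\sum_x[\{x\}]$ to a design raises $b_1$ by one, and adding $[X]$ raises $b_3$ by one. So it suffices to obtain the exact value of $b_2$ without exceeding $b_1$ or $b_3$.

Suppose first that $b_3\ge6$. Split $b_2$ into $\lfloor b_3/6\rfloor$ nearly equal parts, and split each part into primes. This writes $b_2$ as a sum of at most $b_3$ primes between $\eps\sqrt m/10$ and $12b_2/b_3$. Restrict the corresponding inversive planes to a common set of $\lfloor\eps^2m/100\rfloor$ points, and add them. The plane of order $p$ contributes $(p^2-p-1,p,1)$ to the type of every triple. The first coordinate of the sum is at most $12b_2^2/b_3$, so Lemma~\ref{lem:dual} finishes this case.

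Now let $b_3\le5$. Put
\[
q=b_2+1,\qquad d=\lceil\min\{q/2,m/q\}\rceil,\qquad y=\max\{n_0,\lceil10\sqrt d\,\rceil\}.
\]
Choose a prime $Q$ with $y\le q-Q\le y+q^{0.525}$. Then $Q\ge q/2$, so $Q\ge d$. Split $q-Q$ into parts between $y$ and $2y$, and split these into primes. We get $q-Q=p_1+\dots+p_h$, with $\sqrt d\le p_l\le2y$ and $h\le Q$.

Fix $S\subseteq\F_Q$ of size $d$, and let $X=S\times\F_Q$. Then $|X|=\Omega_\eps(m)$. Call the sets $\{x\}\times\F_Q$ \emph{columns}. We build a design in three steps.
\begin{enumerate}
\item Take the graphs over $S$ of all $Q^3$ polynomials of degree at most two. Two points in different columns have degree $Q$, and three points in different columns have degree one. For each value of the coefficient of $x^2$, exactly one of these graphs passes through two given points in different columns.
\item Choose distinct $a_1,\dots,a_h\in\F_Q$. Replace each graph whose coefficient of $x^2$ is $a_l$ by an inversive plane of order $p_l$, restricted to $d$ points and placed on the points of this graph. Triples from three columns keep degree one. Pairs from two columns now have degree $Q+\sum_lp_l=q$.
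\item Add each column once, and each pair inside a column $q-1$ times. Pairs and triples inside a column now have degrees $q$ and $1$.
\end{enumerate}
Every point has the same degree, namely
\[
Q^2+Q\sum_l(p_l^2+p_l-1)+1+(Q-1)(q-1)=O\big(q^2+q(y+q^{0.525})y\big)=O\big(q^2+q^{1.025}\sqrt m\big),
\]
with an absolute implied constant. Any five points include three in one column or three in different columns. Such a triple has type $(b_1',b_2,1)$ in coordinates $1,2,3$, where $b_1'$ is the same for all of them, and $b_1'\le b_1$ if $K$ is large. Lemma~\ref{lem:dual} completes the proof.\qed

\section{Further Problems}\label{sec:problems}

Question (\ref{eq:question}) remains open in two main respects. The first is the constant factor between the two parts of Theorem~\ref{thm:main}. Theorem~\ref{thm:dense} locates the boundary when all regions have comparable size, but we do not know where it lies when the ratios $b_i/b_{i+1}$ grow.

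\begin{prob}
Let $b_2\ge m^\eps b_3$, $b_3\ge m^\eps$ and $b_1=o(mb_2)$. Can $f(m,H(b_1,b_2,b_3))$ be bounded when $b_1b_3\le b_2^2/2$?
\end{prob}

The second is the size condition in Theorem~\ref{thm:upper}(b). Theorems \ref{thm:binomial} and \ref{thm:dense} show that some such condition is needed. For $k=3$, it excludes $b_1\le m^{o(1)}\sqrt{b_2}$ and $\min\{b_2,b_3\}\le m^{o(1)}$. For fixed $b_3\ge1$ and $b_1=o(mb_2)$, Theorem~\ref{thm:binomial} shows that boundedness requires $b_2=\Omega(m^{1/(b_3+1)})$, while Theorem~\ref{thm:small} needs $b_2=\Omega(\sqrt m)$. These agree only for $b_3=1$.

\begin{prob}
Fix $b_3\ge2$. Does $f(m,H(b_1,b_2,b_3))\to\infty$ whenever $b_2=o(\sqrt m)$ and $b_1=o(mb_2)$?
\end{prob}

Finally, the proof of Theorem~\ref{thm:small} shows that the term $b_2^{1.025}\sqrt m$ could be dropped if the gaps between primes near $x$ were $O(\sqrt x)$. It would be interesting to remove it unconditionally.

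\begin{thebibliography}{99}
\bibitem{AS} N. Alon and M. Szegedy, Large sets of nearly orthogonal vectors, \emph{Graphs Combin.} 15 (1999), 1--4.
\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, The difference between consecutive primes, II, \emph{Proc. London Math. Soc.} 83 (2001), 532--562.
\bibitem{Balla} I. Balla, Orthonormal representations, vector chromatic number, and extension complexity, \emph{Bull. London Math. Soc.} 56 (2024).
\bibitem{BFKKP} J. Bar\'at, Z. F\"uredi, I. Kantor, Y. Kim and B. Patk\'os, Large $B_d$-free and union-free subfamilies, \emph{SIAM J. Discrete Math.} 26 (2012), 71--76.
\bibitem{Dembowski} P. Dembowski, \emph{Finite Geometries}, Springer, 1968.
\bibitem{Deza} M. Deza, Solution d'un probl\`eme de Erd\H{o}s--Lov\'asz, \emph{J. Combin. Theory Ser. B} 16 (1974), 166--167.
\bibitem{Erdos} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.
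\bibitem{EK} P. Erd\H{o}s and J. Koml\'os, On a problem of Moser, in \emph{Combinatorial Theory and its Applications I} (Balatonf\"ured, 1969), North-Holland, 1970, 365--367.
\bibitem{FLS} J. Fox, C. Lee and B. Sudakov, Maximum union-free subfamilies, \emph{Israel J. Math.} 191 (2012), 959--971.
\bibitem{FR} P. Frankl and V. R\"odl, Forbidden intersections, \emph{Trans. Amer. Math. Soc.} 300 (1987), 259--286.
\bibitem{GJ} J. E. Graver and W. B. Jurkat, The module structure of integral designs, \emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.
\bibitem{HMMW} I. Haviv, S. Mattheus, A. Milojevi\'c and Y. Wigderson, Larger nearly orthogonal sets over finite fields, arXiv:2404.01057.
\bibitem{JJSW} B. Janzer, Z. Jin, B. Sudakov and K. Wu, Sunflowers and Ramsey problems for restricted intersections, arXiv:2504.15264.
\bibitem{MMS} K. Matom\"aki, J. Maynard and X. Shao, Vinogradov's theorem with almost equal summands, \emph{Proc. London Math. Soc.} 115 (2017), 323--347.
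\bibitem{MM} D. Mubayi and S. Mukherjee, Maximum $\mathcal H$-free subgraphs, arXiv:1905.01709.
\bibitem{Wilson} R. M. Wilson, The necessary conditions for $t$-designs are sufficient for something, \emph{Utilitas Math.} 4 (1973), 207--215.
\end{thebibliography}

\end{document}
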